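\documentclass[prd,eqsecnum,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dw}{\int_0^\infty\frac{d\omega}{2\pi}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Vacuum torque and lateral force to all orders in the susceptibility:
A Hall-angle bound, and the torque on a magnetized sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonreciprocal body whose temperature differs from that of its surroundings
feels a torque in vacuum and a lateral force near a surface. We treat these
effects to all orders in the susceptibility. For a body of any shape and size,
reversing the magnetic field changes the emission into any channel by a contrast
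of at most $\sin\theta$, where $\theta$ is the Hall angle of the material. This
bounds the torque and the force. For small temperature differences it also bounds
the terminal velocity, and limits the efficiency of a nonreciprocal engine to
$\tan^2(\theta/2)$ times the Carnot value. These constants cannot be improved. We
then obtain the torque on a sphere of any radius and permittivity, to first order
in the field, with a bound on the remainder. For a metal nanosphere the torque is
due to eddy currents. For gold of radius 100 nm it is five orders of magnitude
below the first-order estimate, and four orders above the Lorenz-Lorentz estimate,
whose sign is also wrong.
\end{abstract}
\maketitle

\section{Introduction}
The drag exerted by blackbody radiation on a moving particle goes back to Einstein
and Hopf \cite{EH}, and its rotational counterpart was worked out in
Ref.~\cite{MGA}. More recently it has been understood that the same fluctuations
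can set a body in motion. A nonreciprocal body that is hotter or colder than its
surroundings radiates angular momentum and feels a torque
\cite{Ott,Maghrebi,Pan,GuoFan}. Near a surface, nonreciprocity also produces a
lateral force \cite{GK,Khandekar,Henkes}.

Milton, Guo, Kennedy, Pourtolami, and DelCol \cite{Milton} gave a unified account
of these effects, and of the resulting terminal velocities, to first order in the
susceptibility. They pointed out that the Lorenz-Lorentz correction would lower
the torque coefficient of a gold nanosphere by eleven orders of magnitude, and
they left open whether it should be applied. The first-order torque has since been
found for arbitrary field strength \cite{Kennedy}, and the expansion has been
carried to second and third order for reciprocal bodies \cite{second,third}. For a
metal at thermal frequencies, however, the susceptibility is of order $10^4$, so a
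truncated expansion cannot decide the question.

Some restrictions are known to all orders. Strekha et al.\ \cite{Strekha} bounded
the torque on bodies made of isotropic material. For sliding plates \cite{GK} and
coaxial cylinders \cite{Shah,Shah2}, the force or torque is bounded by the heat
flux times the largest momentum or angular momentum per unit energy of the
exchanged photons, and the efficiency is bounded by the Carnot value. None of
these limits depends on how nonreciprocal the material is. They remain finite when
the magnetic field, and with it the effect, is switched off.

Here we supply that dependence. A single angle $\theta$, which for a magnetized
oscillator or Drude metal is the Hall angle, controls the nonreciprocal effects in
every geometry. It lowers the bounds of Refs.~\cite{GK,Shah} on force and torque
by the factor $\sin\theta$, and the bound on efficiency by $\tan^2(\theta/2)$. For
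gold in a field of 1 T these factors are $3\times10^{-3}$ and $2\times10^{-6}$.
The idea that a nonreciprocal element has a figure of merit that no reciprocal
embedding can improve comes from network theory \cite{Mason,Wick,SPT}. To our
knowledge it has not been established for thermal emission, or for the associated
forces. We also compute the torque on a sphere without expanding in the
susceptibility, which answers the question left open in Ref.~\cite{Milton}.

The paper is arranged as follows. Section~\ref{sec:all} expresses the force and
torque in terms of emissivities, and Sec.~\ref{sec:hall} defines $\theta$. The
basic inequality is derived in Sec.~\ref{sec:bound}. It is applied to terminal
velocities and efficiencies in Sec.~\ref{sec:eff}, where we also show that the
bounds are attained. The sphere is treated in Sec.~\ref{sec:sphere}, the
Lorenz-Lorentz question in Sec.~\ref{sec:LL}, and rotation in Sec.~\ref{sec:rot}.
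Some details are left to the appendices.

Heaviside-Lorentz units are used, with $\hbar=c=k_B=1$ unless numbers are quoted.
Frequencies are positive. We write $\Im X=(X-X^\dagger)/2i$ for the anti-Hermitian
part of an operator, and $\im X$ for its imaginary part taken entry by entry.

\section{Force and torque to all orders in the susceptibility}
\label{sec:all}
The body has temperature $T'=1/\beta'$ and a local susceptibility
$\chi(\mathbf r;\omega)$. We take $\Im\chi$ to be strictly positive in the body,
which ensures that the inverse operators below exist. The environment has
temperature $T=1/\beta$ and retarded Green's dyadic $\Gamma$, computed without the
body. It is passive, $\Im\Gamma\ge0$. Except in Sec.~\ref{sec:two} it is also
reciprocal, $\Gamma^T=\Gamma$. Reversal of the magnetic field $\mathbf B$ replaces
$\chi$ by $\chi^T$.

We suppose the environment to be invariant under translations along $x$, or under
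rotations about $z$, so that $\Gamma$ commutes with
\be
Q=-i\partial_x\quad\mbox{or}\quad
Q=-i(\mathbf r\times\bm\nabla)_z+\Sigma_z,\qquad (\Sigma_z)_{jk}=-i\epsilon_{zjk}.
\ee
The force $F_x$ and the torque $\tau_z$ of Ref.~\cite{Milton} both have the form
$\int(d\mathbf r)\,\mathbf P\cdot iQ\mathbf E$. Calling either one $F$, we have
\be
F=\dw\,2\re\Tr\,iQC,\label{FC}
\ee
where $C$ is the symmetrized spectral density of $\mathbf E\mathbf P^\dagger$. The
absorbed power $P$ is obtained by replacing $Q$ by $\omega$.

The fields satisfy $\mathbf E=\mathbf E^f+\Gamma\mathbf P$ and
$\mathbf P=\mathbf P^f+\chi\mathbf E$. By the fluctuation-dissipation theorem, the
independent sources $\mathbf E^f$ and $\mathbf P^f$ have spectral densities
$(2\hat n+1)\Im\Gamma$ and $(2n'+1)\Im\chi$, where
$n'=(e^{\beta'\omega}-1)^{-1}$. For a body at rest
$\hat n=n=(e^{\beta\omega}-1)^{-1}$, but for later use we let $\hat n$ depend on
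$Q$. Solving for the fields gives
\be
C=(1+\Gamma\cT)(2\hat n+1)\Im\Gamma\,\cT^\dagger+(2n'+1)\Gamma M,
\ee
where
\be
\cT=(1-\chi\Gamma)^{-1}\chi,\qquad
M=(1-\chi\Gamma)^{-1}\Im\chi\,(1-\Gamma^\dagger\chi^\dagger)^{-1}
=\Im\cT-\cT\,\Im\Gamma\,\cT^\dagger.\label{M}
\ee

Now resolve the environment into channels,
$\Im\Gamma=\sum_\mu u_\mu u_\mu^\dagger$ with $Qu_\mu=q_\mu u_\mu$, the sum
including integrals over continuous labels. Put
$t_{\mu\nu}=\langle u_\mu,\cT u_\nu\rangle$, where the bracket is the scalar
product over the body. In vacuum, $S=1+2it$ is the scattering matrix. For
Hermitian $X$ we have $\re\Tr iQ\Gamma X=-\Tr Q\,\Im\Gamma X$, so Eq.~(\ref{FC})
becomes
\be
F=\dw\,4\Big[\sum_\mu q_\mu\Delta_\mu\im t_{\mu\mu}
-\sum_{\mu\nu}q_\mu\Delta_\nu|t_{\mu\nu}|^2\Big],\qquad
\Delta_\mu=\hat n(q_\mu)-n'.\label{Fgen}
\ee
The emissivity and absorptivity of a channel are
\be
\cE_\mu=4\im t_{\mu\mu}-4\sum_\nu|t_{\mu\nu}|^2=4\langle u_\mu,Mu_\mu\rangle,
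\qquad
\cA_\mu=4\im t_{\mu\mu}-4\sum_\nu|t_{\nu\mu}|^2.\label{EA}
\ee
In terms of these, the power, and the force on a body at rest, are
\be
P=\dw\,\omega\sum_\mu\Delta_\mu\cA_\mu,\qquad
F=\dw\,(n-n')\sum_\mu q_\mu\cE_\mu.\label{FP}
\ee
Trace formulas of this type are known \cite{Kruger,Strekha,GK}. Replacing $M$ by
$\Im\chi$ gives the first-order theory of Ref.~\cite{Milton}.

Both quantities in Eq.~(\ref{EA}) can be written as absorbed powers. For an
incident field $u$ define
\be
W(\chi;u)=\langle E,\Im\chi\,E\rangle,\qquad E=u+\Gamma\chi E.\label{W}
\ee
The companion of Eq.~(\ref{M}),
$\Im\cT-\cT^\dagger\Im\Gamma\,\cT
=(1-\chi^\dagger\Gamma^\dagger)^{-1}\Im\chi\,(1-\Gamma\chi)^{-1}$,
gives the first of the following relations. Complex conjugation of
$(1-\Gamma^\dagger\chi^\dagger)^{-1}u_\mu$, with $\Gamma^T=\Gamma$, gives the
second:
\be
\cA_\mu=4W(\chi;u_\mu),\qquad \cE_\mu=4W(\chi^T;u_\mu^*).\label{adj}
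\ee
Since $\Im\Gamma$ is real, we may choose the channels so that
$u_\mu^*=u_{\bar\mu}$ is again a channel, with $q_{\bar\mu}=-q_\mu$. Then
$\cE_\mu(\mathbf B)=\cA_{\bar\mu}(-\mathbf B)$, which is the adjoint Kirchhoff law
\cite{adjoint}.

\section{Hall angle of a nonreciprocal material}
\label{sec:hall}
For a reciprocal material $\im\chi$, $\Im\chi$, and $\Im\chi^T$ coincide. We
measure their failure to do so by the smallest angle $0\le\theta<\pi/2$ such that
\be
|\mathbf b^\dagger(\im\chi)\,\mathbf a|\le\sec\theta\,
(\mathbf a^\dagger\Im\chi\,\mathbf a)^{1/2}
(\mathbf b^\dagger\Im\chi^T\mathbf b)^{1/2}\label{theta}
\ee
for all complex vectors $\mathbf a$, $\mathbf b$, at every point of the body. By
the Schwarz inequality, reciprocal parts of the body satisfy this with $\theta=0$.
The angle is the same for $\chi$ and $\chi^T$. If it depends on frequency, its
supremum is to be used in formulas integrated over $\omega$.

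A gyrotropic medium has eigenvalues $\chi_\pm$ for the two circular polarizations
about $\mathbf B$, and transposition interchanges them. In that basis all three
matrices in Eq.~(\ref{theta}) are diagonal. The circular entries of $\im\chi$ are
$(\chi_\pm-\chi_\mp^*)/2i$, and the longitudinal entry imposes no condition. Hence
\be
\sec\theta=\frac{|\chi_+-\chi_-^*|}{2\sqrt{\im\chi_+\im\chi_-}},\qquad
\tan\theta=\frac{|\chi_+-\chi_-|}{2\sqrt{\im\chi_+\im\chi_-}}.\label{gyro}
\ee
These expressions are unchanged by any real fractional linear transformation of
$\chi_\pm$. In particular, the Lorenz-Lorentz replacement
$\chi\to3\chi/(\chi+3)$ does not alter $\theta$.

The damped oscillator of Ref.~\cite{Milton}, with cyclotron frequency $\omega_c$
and $\mathbf B$ along $z$, has
\be
\chi^{-1}=\frac{\omega_0^2-\omega^2-i\omega\eta-\omega\omega_c\Sigma_z}{\omega_p^2},
\label{model}
\ee
where $\omega_0=0$ for a metal. Applying Eq.~(\ref{gyro}) to $1/\chi_\pm$, we find
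\be
\tan\theta=|\omega_c|/\eta
\ee
at all frequencies. This is the Hall angle. For gold, with $\eta=0.035$ eV and
$\omega_c=10^{-4}$ eV (about 1 T), $\theta=2.9\times10^{-3}$.

\section{Bound on the torque and the lateral force}
\label{sec:bound}
\subsection{Reversal of the magnetic field}
Let the same field $u$ be incident on the body with susceptibility $\chi$, and on
the body with susceptibility $\chi^T$. Call the solutions of Eq.~(\ref{W}) $E_1$
and $E_2$, and the absorbed powers $W_1$ and $W_2$. The incident field cancels in
the difference,
\be
E_1-E_2=\Gamma\,\delta P,\qquad \delta P=\chi E_1-\chi^TE_2.
\ee
Passivity of the environment therefore implies
\be
0\ge-\langle\delta P,\Im\Gamma\,\delta P\rangle
=\im\langle E_1-E_2,\delta P\rangle
=W_1+W_2-2\re\langle E_2,(\im\chi)E_1\rangle.
\ee
In the last step we used
$\im\langle E_1,\chi^TE_2\rangle=-\im\langle E_2,\chi^*E_1\rangle$. By
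Eq.~(\ref{theta}) and the Schwarz inequality for the volume integral,
\be
W_1+W_2\le2\sec\theta\sqrt{W_1W_2}.
\ee
Squaring, and using $4W_1W_2=(W_1+W_2)^2-(W_1-W_2)^2$, we arrive at our basic
result,
\be
|W(\chi;u)-W(\chi^T;u)|\le\sin\theta\,[W(\chi;u)+W(\chi^T;u)].\label{basic}
\ee
It holds for every shape, size, and incident field, and to all orders in $\chi$
and in $\mathbf B$. The only property of the environment that was used is
$\Im\Gamma\ge0$.

According to Eq.~(\ref{adj}), this says that in every channel
\be
\frac{|\cE_\mu(\mathbf B)-\cE_\mu(-\mathbf B)|}
{\cE_\mu(\mathbf B)+\cE_\mu(-\mathbf B)}
=\frac{|\cE_\mu-\cA_{\bar\mu}|}{\cE_\mu+\cA_{\bar\mu}}\le\sin\theta.\label{kirch}
\ee
The second form limits the violation of Kirchhoff's law \cite{ZhuFan}. Miller and
Monticone \cite{MM} asked whether the passivity bounds on that violation can be
tightened by material and volume constraints. Equation~(\ref{kirch}) does so with
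a material constraint alone.

\subsection{Torque and force}
An asymmetric body can propel itself without any field \cite{second,third}, so
the nonreciprocal effect is the part of $F$ that is odd in $\mathbf B$. From
Eqs.~(\ref{FP}) and (\ref{kirch}),
\be
\frac{|F(\mathbf B)-F(-\mathbf B)|}2\le\sin\theta\dw\,|n-n'|\sum_\mu|q_\mu|\,
\frac{\cE_\mu(\mathbf B)+\cE_\mu(-\mathbf B)}2.\label{odd}
\ee

We call a configuration \emph{symmetric} if either of the following holds:
\begin{enumerate}
\item[(i)] The body is itself invariant under $Q$, as for a body of revolution or
a sliding plate.
\item[(ii)] The reflection $x\to-x$ leaves the environment unchanged and turns
$\chi$ into $\chi^T$, as for a mirror-symmetric body with $\mathbf B$ in the
mirror plane.
\end{enumerate}
Spheres in vacuum or above an isotropic plate, with the fields chosen in
Ref.~\cite{Milton}, are examples. In either case, for any function $G$,
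\be
\sum_\mu G(q_\mu)\cE_\mu(\mathbf B)=\sum_\mu G(q_\mu)\cA_\mu(\mathbf B)
=\sum_\mu G(-q_\mu)\cE_\mu(-\mathbf B).\label{sym}
\ee
The last two members are always equal, by the adjoint law. In case (i) the first
two are equal, because $t$ is block diagonal in $q$. In case (ii) the first and
last are equal, because the reflection reverses $Q$. Thus for a symmetric
configuration, at each frequency,
\be
\Big|\sum_\mu q_\mu\cE_\mu\Big|\le\sin\theta\sum_\mu|q_\mu|\cE_\mu,\label{spec}
\ee
and the entire force or torque obeys
\be
|F|\le\sin\theta\dw\,|n-n'|\sum_\mu|q_\mu|\cE_\mu.\label{Fbound}
\ee
Positivity of the emissivities, which is what is used in Refs.~\cite{GK,Shah},
gives this inequality with $\sin\theta$ replaced by 1.

For a small particle in vacuum only $|q_\mu|\le1$ contributes, so it acquires on
average at most $\hbar\sin\theta$ for each photon it gains or loses. Above a
perfectly conducting plate $|q_\mu|\le\omega$, so the lateral force on a symmetric
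body of any size satisfies
\be
|F_x|\le\sin\theta\,|P|/c.
\ee

\section{Terminal velocity and efficiency}
\label{sec:eff}
Now let a symmetric body move with linear or angular velocity $v$, in such a way
that $\mathbf B$ is constant in its own frame. We work to first order in $v$ and
in $\zeta_C=(T'-T)/T$. In the frame of the body the problem is again stationary.
The operators $\Gamma$ and $\chi$ are modified at order $v$, but $\Gamma$ still
commutes with $Q$, and a channel of frequency $\omega$ has occupation
$n(\omega+q_\mu v)$. So Eq.~(\ref{Fgen}) applies, with
\be
\Delta_\mu=\frac{\partial n}{\partial\omega}(q_\mu v+\omega\zeta_C).
\ee
Since this is already of first order, the changes in $\Gamma$ and $\chi$ can be
dropped. Let $[X]$ denote $\dw(-\partial n/\partial\omega)X$. Using
Eq.~(\ref{sym}), we obtain the force and the heat given off by the body,
\be
F=-(b\,\zeta_C+\gamma v),\qquad -P=h\,\zeta_C+bv,\label{lin}
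\ee
where
\be
h=\Big[\omega^2\sum_\mu\cE_\mu\Big],\quad
b=\Big[\omega\sum_\mu q_\mu\cE_\mu\Big],\quad
\gamma=\Big[\sum_\mu q_\mu^2\cE_\mu
+2\sum_{\mu\nu}(q_\mu-q_\nu)^2|t_{\mu\nu}|^2\Big].
\ee
The second term in $\gamma$ is the friction due to scattering. It is nonnegative,
and it vanishes in case (i). Equation~(\ref{spec}) and the Schwarz inequality now
give
\be
|b|\le\sin\theta\Big[\omega\sum_\mu|q_\mu|\cE_\mu\Big]
\le\sin\theta\sqrt{h\gamma}.\label{b}
\ee
The terminal velocity $v_T=-b\zeta_C/\gamma$ is therefore limited by
\be
|v_T|\le\sin\theta\,\frac{|T'-T|}{T}\sqrt{\frac h\gamma}.\label{vT}
\ee
The square root is at most the ratio of the rms values of $\omega$ and $q$ for the
exchanged photons.

Suppose that $T'>T$ and that the body works against a load at velocity
$v=\lambda v_T$, with $0<\lambda<1$. With $\kappa^2=b^2/h\gamma$, the efficiency
is
\be
\zeta=\frac{Fv}{-P}=\zeta_C\frac{\kappa^2\lambda(1-\lambda)}{1-\kappa^2\lambda}
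\le\zeta_C\frac{1-\sqrt{1-\kappa^2}}{1+\sqrt{1-\kappa^2}},
\ee
with equality at $\lambda=(1+\sqrt{1-\kappa^2})^{-1}$. This optimization is
standard \cite{KC}.\footnote{In Refs.~\cite{GK,Shah} the velocity-dependent term
in the heat flow has the opposite sign. That gives a smaller efficiency, which
agrees with ours to order $\kappa^2$, so the bound below holds with either sign.}
The second law requires only $\kappa^2\le1$, whereas Eq.~(\ref{b}) says that
$\kappa^2\le\sin^2\theta$. Hence
\be
\zeta\le\zeta_C\tan^2\frac\theta2.\label{eff}
\ee
The case $T'<T$ is the same with $|\zeta_C|$. For gold at 1 T the factor is
$2\times10^{-6}$. For the InSb of Ref.~\cite{GK}, which has $\omega_c=15.3$ meV
at 10 T and $\eta=4.14$ meV, it is $0.59$. No choice of gap, shape, or reciprocal
partner can raise these figures.

\subsection{Attainment of the bounds}
Take a sphere of the material (\ref{model}), and let its volume $V$ tend to zero.
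The emissivities for $q=\pm1$ are then proportional to the imaginary parts of the
polarizabilities $3V\chi_\pm/(\chi_\pm+3)$. With
$X=(\omega_0^2+\omega_p^2/3-\omega^2)/\omega$,
\be
\cE_\pm\propto\frac1{(X\mp\omega_c)^2+\eta^2},\qquad
\frac{\cE_+-\cE_-}{\cE_++\cE_-}=\frac{2X\omega_c}{X^2+\omega_c^2+\eta^2}.
\ee
At the frequency $\omega_*$ where $X=\sqrt{\omega_c^2+\eta^2}$, the contrast has
magnitude $\sin\theta$. Thus Eqs.~(\ref{basic}), (\ref{kirch}), and (\ref{spec})
are saturated already in vacuum.

To saturate the integrated bounds, put the sphere at the center of a long
cylindrical cavity with weakly absorbing walls. Choose the cavity so that its
lowest modes, the TE$_{111}$ pair with $q=\pm1$, lie at $\omega_*$. Let $V\to0$
first, then the linewidth of the cavity, and finally $T/\omega_*$ and
$T'/\omega_*$, which suppresses the higher modes. Only $\omega=\omega_*$ and
$|q|=1$ then contribute, and there is no scattering friction. Both inequalities in
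Eq.~(\ref{b}) become equalities. So for every $\theta$ the constants in
Eqs.~(\ref{Fbound}), (\ref{vT}), and (\ref{eff}) are the best possible.

\subsection{Two nonreciprocal bodies}
\label{sec:two}
In Refs.~\cite{GK,Shah} both parts of the engine may be nonreciprocal. Let them
have susceptibilities $\chi_1$, $\chi_2$ and angles $\theta_1$, $\theta_2$. Suppose
that both are invariant under $Q$ and that no radiation escapes. Regarding body 2
as the environment, we then have
$\Im\Gamma=\Gamma\,\Im\chi_2\Gamma^\dagger=\Gamma^\dagger\Im\chi_2\Gamma$.
Equations (\ref{Fgen})--(\ref{FP}) did not use reciprocity. In terms of the full
Green's dyadic $\cG$, define
\be
\Phi_q(\chi_1,\chi_2)=4\Tr_q\,\Im\chi_1\,\cG\,\Im\chi_2\,\cG^\dagger,
\ee
where the trace runs over fields with $Q=q$.

This is the sum of the $\cA_\mu$ with $q_\mu=q$. The sum of the $\cE_\mu$ is
$\Phi_q(\chi_2,\chi_1)$, and the two are equal because $t$ is block diagonal. Thus
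$\Phi_q$ is a sum of powers (\ref{W}) absorbed in whichever body we please. By
Eq.~(\ref{basic}), transposing $\chi_i$ changes it by at most a factor
$(1+\sin\theta_i)/(1-\sin\theta_i)$. Transposing both replaces $\cG$ by $\cG^T$,
and hence $\Phi_q$ by $\Phi_{-q}$. Multiplying the two factors, we find that
Eqs.~(\ref{spec}), (\ref{Fbound}), (\ref{vT}), and (\ref{eff}) hold with
\be
\sin\theta=\frac{\sin\theta_1+\sin\theta_2}{1+\sin\theta_1\sin\theta_2}.
\ee

\section{Torque on a sphere of arbitrary radius}
\label{sec:sphere}
We turn from bounds to values. Consider a homogeneous sphere of radius $R$ in
vacuum. To first order in the field, its permittivity tensor is
$\varepsilon+g\Sigma_z$. For a Drude metal,
\be
\varepsilon=1-\frac{\omega_p^2}{\omega(\omega+i\eta)},\qquad
g=\frac{\omega_p^2\omega_c}{\omega(\omega+i\eta)^2}.
\ee
The channels are the magnetic (M) and electric (E) multipoles $(\ell,m)$, with
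$q=m$. Let
\be
x=\omega R,\quad w=\sqrt\varepsilon\,x,\quad \Lambda=\ell(\ell+1),\quad
\phi(w)=wj_\ell(w),\quad \xi(x)=xh^{(1)}_\ell(x),\quad f=\frac{w\phi'(w)}{\phi(w)}.
\ee
Outside the sphere the radial function is $\xi^*+S\xi$. If its logarithmic
derivative at the surface is $D$, then by the Wronskian $\im\xi^*\xi'=1$,
\be
S=-\frac{\xi^{*\prime}-D\xi^*}{\xi'-D\xi},\qquad
1-|S|^2=\frac{-4\im D}{|\xi'-D\xi|^2},\qquad
\frac{\partial S}{\partial D}=\frac{2i}{(\xi'-D\xi)^2}.\label{S}
\ee
At zero field, $D^M=f/x$ and $D^E=f/\varepsilon x$.

The field also mixes different multipoles, but those elements of $S$ enter
$\cE_\mu$ only quadratically. We therefore need just the first-order change of the
diagonal elements, a problem considered in magneto-Mie scattering
\cite{Ford,Lacoste}. In Appendix~\ref{appA} we find
\be
\delta D=-\frac{mg}{2\Lambda}Z,\qquad
Z^M=\frac{w^2+f^2-f-\Lambda}{\varepsilon x},\qquad
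Z^E=\frac{w^2+f^2+f+\Lambda}{\varepsilon^2x}.\label{Z}
\ee
Insert $\delta\cE=-2\re S^*\delta S$ in Eq.~(\ref{FP}), and use
$\sum_mm^2=\Lambda(2\ell+1)/3$. The torque is
\be
\tau_z=\frac1{3\pi}\int_0^\infty d\omega\,(n'-n)\sum_{\ell=1}^\infty(2\ell+1)
\sum_{M,E}\im\frac{g\,S^*Z}{(\xi'-D\xi)^2},\label{sphere}
\ee
with $S$ and $D$ evaluated at zero field. This is exact in $\varepsilon$ and $R$.

As a check, let $\varepsilon\to1$. Then $S=1$ and $\xi'-D\xi=i/\phi$. The sum rule
$\sum_{\ell\ge1}(2\ell+1)(\phi^2+\phi'^2)=4x^2/3$ gives
\be
\tau_z\to\frac{8R^3}{9\pi}\int_0^\infty d\omega\,\omega^3(n-n')\im g
\ee
for every $R$, which is the first-order torque of Ref.~\cite{Milton}. If instead
$R\to0$ at fixed $\varepsilon$, only the electric dipole survives, and $f\to2$.
Then $D^E+\delta D^E$ is the expansion of $2/[(\varepsilon+mg)x]$, which is the
Lorenz-Lorentz model.

For the model (\ref{model}) we can also bound the terms of higher order in the
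field. Here $\cE_\mu=4(\omega\eta/\omega_p^2)\|\cT^\dagger u_\mu\|^2$. Since
$\Im(\Gamma-\chi^{-1})\ge\omega\eta/\omega_p^2$, the zero-field operator obeys
$\|\cT_0\|\le\omega_p^2/\omega\eta$. Thus
\be
\cT^\dagger u_\mu=\sum_{k=0}^\infty
\Big(\frac{\omega\omega_c}{\omega_p^2}\cT_0^\dagger\Sigma_z\Big)^k\cT_0^\dagger u_\mu,
\ee
where the operator in parentheses has norm at most $\tan\theta$. The term of order
$k$ in $\cE_\mu$ is therefore at most $(k+1)\tan^k\!\theta\,\cE_\mu(0)$ in
magnitude. Only odd $k$ contribute to the torque. For $\tan\theta<1$, the error in
Eq.~(\ref{sphere}) consequently does not exceed
\be
\frac{4\tan^3\theta}{(1-\tan^2\theta)^2}\dw\,|n-n'|\sum_\mu|m|\,\cE_\mu(0).
\label{rem}
\ee

\section{Metal nanosphere and the Lorenz-Lorentz correction}
\label{sec:LL}
For a metal nanosphere $x\ll1$, but $s=\omega_pR$ need not be small. At fixed $s$
and $\omega/\eta$, the quantity $w$ stays finite as $x\to0$, and
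$\varepsilon=w^2/x^2$. Equation~(\ref{S}) then shows that the magnetic multipoles
have emissivities of order $x^{2\ell+1}$, and the electric ones of order
$x^{2\ell+3}$. The same holds for their first-order changes. So the magnetic
dipole dominates, with relative corrections of order $x^2$. The importance of eddy
currents is familiar in ordinary absorption and friction \cite{LL,MGA}. What
matters here is their Hall effect.

For $\ell=1$ we have $\xi'-D\xi\approx i(1+f)/x^2$ and
$(1+f)^{-1}=w^{-2}-w^{-1}\cot w$. The pole expansion of the cotangent gives
\be
\cE_m=4x^3\im\frac1{1+f}=8x^3\im\sum_{j=1}^\infty\frac1{j^2\pi^2-w^2}.\label{poles}
\ee
For magnetic multipoles the field simply replaces $\varepsilon$ by
$\varepsilon+mg/\Lambda$ (Appendix~\ref{appA}). To first order in $\omega_c$,
therefore,
\be
w^2=-\frac{s^2\omega}{\omega+i\eta+m\omega_c/2}.\label{w2}
\ee
Let us define
\be
p_j=\frac{j^2\pi^2}{j^2\pi^2+s^2},\qquad
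c_j=\frac{s^2}{(j^2\pi^2+s^2)^2},\qquad \eta_j=p_j\eta.
\ee
Each term of Eq.~(\ref{poles}) then describes an eddy current that relaxes at the
rate $\eta_j$ and precesses at the rate $p_j\omega_c/2$:
\be
\cE_m=8R^3\eta\sum_jc_j\frac{\omega^4}{(\omega+mp_j\omega_c/2)^2+\eta_j^2}.
\label{Em}
\ee
The thermal integrals that we need are
\be
K_j=\int_0^\infty\frac{d\omega\,\omega^5\,n}{(\omega^2+\eta_j^2)^2},\qquad
N_j=\int_0^\infty\frac{d\omega\,\omega^3\,n}{\omega^2+\eta_j^2},
\ee
which are evaluated in Appendix~\ref{appC}. A prime on them will mean that $n$ is
replaced by $n'$. The torque on the nanosphere is
\be
\tau_0=\frac{8R^3\eta\,\omega_c}{\pi}\sum_{j=1}^\infty c_jp_j(K_j'-K_j).
\label{nano}
\ee
It has the sign of $\omega_c(T'-T)$. When screening is weak, $s\ll1$, it reduces
to
\be
\tau_0=\frac{4R^5\omega_p^2\eta\,\omega_c}{45\pi}\int_0^\infty d\omega\,
\frac{\omega^5(n'-n)}{(\omega^2+\eta^2)^2},\label{weak}
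\ee
whose integrand is that of the first-order theory times $(\omega R)^2/20$.

Take the gold sphere of Ref.~\cite{Milton}, with $R=100$ nm, $\omega_p=9$ eV,
$\eta=0.035$ eV, $\omega_c=10^{-4}$ eV, and $T=0.025$ eV, and let $T'=2T$. Then
$s=4.56$, and the sum in Eq.~(\ref{nano}) is $0.0482\,T^2$. The neglected
multipoles are of relative order $x^2\lesssim10^{-2}$, and the remainder
(\ref{rem}) is below $10^{-3}\tau_0$. The three predictions are
\be
\tau_0=\begin{cases}
+1.1\times10^{-24}\ \mbox{N m},&\mbox{first order in }\chi,\\
-3.2\times10^{-34}\ \mbox{N m},&\mbox{Lorenz-Lorentz},\\
+5.6\times10^{-30}\ \mbox{N m},&\mbox{Eq.~(\ref{nano})}.
\end{cases}
\ee
The first two lines follow from the formulas in Secs.~IV and X of
Ref.~\cite{Milton}. The last corresponds to an initial angular acceleration of
about 17 s$^{-2}$.

This settles the question for the local Drude model. The Lorenz-Lorentz correction
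is necessary, and it gives the electric-dipole torque correctly as $R\to0$. But it
suppresses that torque so strongly that the electric dipole no longer leads. At
these temperatures Eq.~(\ref{weak}) falls to the Lorenz-Lorentz magnitude only at
$R\approx0.2$ nm, where a continuum description has long since failed.

\section{Torque on a rotating nanosphere}
\label{sec:rot}
The terminal angular velocity of the nanosphere can be found at arbitrary
temperature difference. A body of revolution spinning with angular velocity
$\Omega$ is a stationary medium in the laboratory frame. Its fluctuating
polarization in the sector $m$ is thermal at the frequency
$\omega'=\omega-m\Omega$. The steps of Sec.~\ref{sec:all} then give the known
formula \cite{MJK}
\be
\tau_z=\dw\sum_\mu m\,\cE_\mu\,[n(\omega)-n'(\omega')].\label{rot}
\ee
The emissivity is affected by the Doppler shift, by the motional electric field,
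and by the Coriolis force on the carriers. (For the electric dipole, see
Ref.~\cite{Pan}.) We show in Appendix~\ref{appB} that, to first order in $\Omega$
and $\omega_c$, their combined effect is to replace $\omega$ by $\omega'$ in the
numerator of Eq.~(\ref{w2}). Equation~(\ref{poles}) then yields
\be
\cE_m=8R^3\eta\sum_jc_j\frac{\omega^3\omega'}{(\omega+m\delta_j)^2+\eta_j^2},
\qquad \delta_j=\frac{p_j\omega_c}2-(1-p_j)\Omega.
\ee
We expand Eq.~(\ref{rot}) to first order, and integrate by parts the term
containing $\partial_\omega(\omega n')$. The result is
\be
\tau_z=\tau_0-\frac{8R^3\eta\,\Omega}\pi\sum_jc_jG_j,\qquad
G_j=N_j+3N_j'-2p_jK_j'-2(1-p_j)K_j.
\ee
Whenever the sum is positive, the sphere approaches the terminal angular velocity
\be
\Omega_T=\omega_c\,\frac{\sum_jc_jp_j(K_j'-K_j)}{\sum_jc_jG_j}.\label{OT}
\ee

Since $0\le K_j\le N_j$, we have $G_j\ge(2p_j-1)N_j+(3-2p_j)N_j'$. The friction is
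therefore a drag whenever $T'\ge T$. It is a drag at \emph{all} temperatures if
$s\le\pi$, which for gold means $R\le69$ nm. For such spheres the runaway of a
cold body found in the first-order theory \cite{Milton} does not occur.

For large $s$ the sums become integrals, with $\sum c_j\to1/(4s)$ and
$\sum c_jp_j\to1/(16s)$. If $T'=0$ and $\eta\ll T$, then
$\sum c_jG_j\to-\pi^2T^2/(48s)$. A cold sphere that is large compared with its
skin depth is thus unstable to rotation even at $\mathbf B=0$. This shows that the
restriction to small temperature differences in Sec.~\ref{sec:eff} cannot simply
be dropped.

For $T'\gg T,\eta$, with $T'R$ still small, $\Omega_T$ tends to $\omega_c$ if
$s\ll1$, and to $\omega_c/10$ if $s\gg1$. For the gold sphere of
Sec.~\ref{sec:LL}, $\sum c_jG_j=0.362\,T^2$, so
\be
\Omega_T=0.13\,\omega_c\approx2\times10^{10}\ \mbox{s}^{-1}.
\ee
The Lorenz-Lorentz model gives $-1.1\times10^{-3}\omega_c$. The relaxation time is
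about $10^9$ s, so it is the initial acceleration that would be observed.

\section{Conclusions}
Geometry can change the nonreciprocal torque and force by many orders of
magnitude. Their size relative to the thermal emission, however, is limited by the
Hall angle of the material, as stated in Eqs.~(\ref{odd}) and (\ref{Fbound}). Near
equilibrium the same angle limits the terminal velocity and the efficiency, and
the limits are sharp. An efficient engine of this kind requires
$\omega_c\gtrsim\eta$, however it is designed.

For a sphere, Eq.~(\ref{sphere}) contains the first-order and Lorenz-Lorentz
torques as limits. Neither describes a metal nanoparticle, which is turned by the
Hall effect of its thermal eddy currents.

The bounds hold at any field strength. The results for the sphere are of first
order in the field and in the angular velocity, and the numbers assume a local
Drude response with the bulk damping rate. We have bounded the lateral force on a
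sphere near a plate, but have not evaluated it beyond first order in the
susceptibility.

\appendix
\section{First-order change of the Mie amplitudes}
\label{appA}
Let $\mathbf X=-i\mathbf r\times\bm\nabla Y_{\ell m}/\sqrt\Lambda$,
$\bm\Psi=r\bm\nabla Y_{\ell m}/\sqrt\Lambda$, and
$\mathbf Y=\hat{\mathbf r}Y_{\ell m}$. We use
$\mathbf a^*\cdot\Sigma_z\mathbf b=-i(\mathbf a^*\times\mathbf b)_z$,
$\mathbf X=-i\hat{\mathbf r}\times\bm\Psi$, and the commutation relations of
orbital angular momentum. These give the angular integrals
\be
\oint\mathbf X^*\cdot\Sigma_z\mathbf X=\oint\bm\Psi^*\cdot\Sigma_z\bm\Psi
=\frac m\Lambda,\qquad
\oint\mathbf Y^*\cdot\Sigma_z\bm\Psi=\frac m{\sqrt\Lambda},\qquad
\oint\mathbf Y^*\cdot\Sigma_z\mathbf Y=0.
\ee
The interior radial function $U(r)=\phi(\sqrt\varepsilon\,\omega r)$ obeys
$U''=(\Lambda/r^2-\varepsilon\omega^2)U$, from which
\be
\int_0^RU^2dr=\frac{R\,U(R)^2}{2w^2}(w^2+f^2-f-\Lambda).\label{lommel}
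\ee

For a magnetic multipole the unperturbed field is $\mathbf E=U\mathbf X/r$.
Multiply the perturbed wave equation by $U\mathbf X^*/r$, and integrate twice by
parts over the sphere. The surface term involves only the projection of the
perturbed field on $\mathbf X$, and so determines the diagonal element of $S$. To
first order,
\be
\omega\,U(R)^2\delta D^M=-\omega^2\int(d\mathbf r)\,\frac{U^2}{r^2}\,
\mathbf X^*\cdot g\Sigma_z\mathbf X=-\omega^2\frac{mg}\Lambda\int_0^RU^2dr.
\label{TE}
\ee
This is the change that would be produced by a scalar increment $mg/\Lambda$ in
$\varepsilon$. With Eq.~(\ref{lommel}) it gives $Z^M$ in Eq.~(\ref{Z}).

For an electric multipole $\mathbf H=U\mathbf X/r$, and
$\bm\nabla\times\mathbf H=i(U'\bm\Psi/r+\sqrt\Lambda\,U\mathbf Y/r^2)$. The wave
equation is
$\bm\nabla\times(\varepsilon^{-1}\bm\nabla\times\mathbf H)=\omega^2\mathbf H$, and
$\varepsilon^{-1}$ changes by $-g\Sigma_z/\varepsilon^2$. The same steps give
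\be
\omega\,U(R)^2\delta D^E=-\frac{mg}{\varepsilon^2}\int_0^Rdr
\Big(\frac{U'^2}\Lambda+\frac{2UU'}r\Big)
=-\frac{mg}{\varepsilon^2}\Big[\frac{U(R)^2}R\Big(1+\frac f\Lambda\Big)
+\frac{\varepsilon\omega^2}\Lambda\int_0^RU^2dr\Big].
\ee
The integrals of $U^2/r^2$ cancel in the integration by parts.
Equation~(\ref{lommel}) now gives $Z^E$.

\section{Response of a rotating metal}
\label{appB}
Let $\mathbf d$ be the displacement of a carrier, of charge $e$ and mass $m_e$,
relative to the lattice, whose velocity is
$\mathbf V=\Omega\hat{\mathbf z}\times\mathbf r$. In corotating axes, omitting
terms of order $\Omega^2$ and $\Omega\omega_c$,
\be
\ddot{\mathbf d}+\eta\dot{\mathbf d}
=\frac e{m_e}(\mathbf E+\mathbf V\times\mathbf H)
+(\omega_c+2\Omega)\,\dot{\mathbf d}\times\hat{\mathbf z},
\ee
where $\mathbf H$ is the magnetic field of the wave. So in the sector $m$,
$\mathbf P=\chi'\mathcal L\mathbf E$. Here $\chi'$ is given by Eq.~(\ref{model})
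with $\omega\to\omega'$ and $\omega_c\to\omega_c+2\Omega$, and
\be
\mathcal L\mathbf E=\mathbf E+\frac{\mathbf V\times(\bm\nabla\times\mathbf E)}{i\omega}
=\frac{\omega'}\omega\mathbf E+\frac{\bm\nabla(\mathbf V\cdot\mathbf E)}{i\omega}.
\ee
The current in the laboratory is
$-i\omega\mathbf P+\bm\nabla\times(\mathbf P\times\mathbf V)
=-i\omega\mathcal L^\dagger\mathbf P$. The effective susceptibility is therefore
$\mathcal L^\dagger\chi'\mathcal L$.

Its first-order change takes the place of $g\Sigma_z$ in Eq.~(\ref{TE}). The
gradient terms drop out, because $U\mathbf X/r$ is divergenceless and tangent to
the surface, and $\Sigma_z$ becomes $m/\Lambda$. Thus, neglecting $x^2$,
\be
w^2=-\frac{s^2\omega'}{\omega'+i\eta+m(\omega_c+2\Omega)/\Lambda}.
\ee
For $\ell=1$ the denominator is $\omega+i\eta+m\omega_c/2$, as stated in
Sec.~\ref{sec:rot}.

\section{Evaluation of the thermal integrals}
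\label{appC}
Let $y=\beta\eta_j/2\pi$. Binet's formula for the digamma function $\psi$, also
used in Ref.~\cite{Milton}, gives $N_j$. Then
$K_j=(1+\frac12\eta_j\partial/\partial\eta_j)N_j$, so that
\begin{align}
N_j&=\frac{\pi^2T^2}6-\frac{\eta_j^2}2\Big[\ln y-\psi(y)-\frac1{2y}\Big],\\
K_j&=\frac{\pi^2T^2}6-\eta_j^2\Big[\ln y-\psi(y)-\frac3{8y}+\frac14
-\frac y4\psi'(y)\Big].
\end{align}
For the gold sphere $y<0.23$, and the Taylor series of $\psi(1+y)$ converges
quickly. The terms of the sums quoted in the text are listed below. In the last
row the $c_j$ are summed and the other entries are averaged.
\begin{center}
\begin{tabular}{ccccc}
\hline
$j$&$p_j$&$c_j$&$(K_j'-K_j)/T^2$&$G_j/T^2$\\
\hline
1&0.322&0.02211&4.00&12.97\\
2&0.655&0.00572&3.25&9.16\\
3&0.810&0.00173&2.96&7.76\\
4&0.884&0.00065&2.84&7.17\\
$\ge5$&0.95&0.00068&2.7&6.7\\
\hline
\end{tabular}
\end{center}

\end{document}
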